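\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
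\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Companion points of the trivial representation and units of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\neq\Q$ be a totally real field and $p$ an odd prime unramified in $F$. We find all the points of the Hilbert (or definite quaternionic) eigenvariety which have the Hecke eigenvalues of the constant function. They are governed by the $p$-adic logarithms of $S$-units of $F$. When $p$ splits completely, we deduce the list of finite slope constituents in the locally analytic socle of the corresponding Hecke eigenspace. In level one, the last companion points and the last constituent are absent exactly when Leopoldt's conjecture holds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

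We solve the problem of companion points for the simplest non-tempered automorphic representation, the trivial representation of a definite quaternion algebra. At totally split primes we also find the finite slope constituents of the locally analytic socle.

\subsection*{The socle problem at a non-tempered point}
Let $F$ be a totally real field of degree $d\geq 2$, $p$ an odd prime unramified in $F$, and $\fn\subseteq\cO_F$ an ideal prime to $p$. Let $E$ be a large finite extension of $\Q_p$, $\Sigma:=\Hom(F,E)$, and $S_p$ the set of places above $p$. For $A\subseteq S_p$, let $\Sigma_A$ be the set of embeddings which induce a place of $A$. Put $F_p:=F\otimes\Q_p$, and $z^J:=\prod_{\sigma\in J}\sigma(z)$ for $z\in F_p^\times$ and $J\subseteq\Sigma$. We identify $F_p^\times$ with the diagonal torus of $G:=\PGL_2(F_p)$ by $z\mapsto\mathrm{diag}(z,1)$.

Suppose for the moment that $d$ is even. Let $D$ be the totally definite quaternion algebra over $F$ which is split at every finite place, and $K^p$ the tame level given by an Eichler order of level $\fn$. The space
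\[
\widehat S:=\mathcal C^0\big(D^\times\backslash (D\otimes_F\mathbb A_F^\infty)^\times/\mathbb A_F^{\infty,\times}K^p,\,E\big)
\]
is an admissible unitary Banach representation of $G$, with an action of the Hecke operators $T_\fl$ for $\fl\nmid p\fn$. The points of the eigenvariety $\cE$ are the pairs $(\fm,\delta)$, where $\fm$ is a system of Hecke eigenvalues and $\delta$ is a character of $F_p^\times$ occurring in the Jacquet--Emerton module $J_B(\widehat S[\fm]^{\an})$. Given $\fm$, one asks which $\delta$ occur, and which irreducible representations of finite slope embed in $\widehat S[\fm]^{\an}$.

For cusp forms which are crystalline and generic at $p$, Breuil \cite{Br1,Br2} conjectured an answer in terms of the local Galois representation. Each refinement has a set of critical embeddings, and its companions are indexed by all the subsets of that set. This was proved for modular curves by Breuil--Emerton \cite{BE} (see also \cite{Be}). For definite unitary groups, under Taylor--Wiles hypotheses, it was proved by Ding \cite{Di} in two variables and by Breuil--Hellmann--Schraen \cite{BHS} in general. Over $\Q$, critical Eisenstein points were studied by Bella\"iche--Chenevier \cite{BC1}, and in weight two by Majumdar \cite{Ma}.

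From now on we let
\[
\fm:=(T_\fl-N\fl-1)_{\fl\nmid p\fn}
\]
be the ideal of the constant function. Its Galois representation $1\oplus\varepsilon$, with $\varepsilon$ the cyclotomic character, is neither irreducible nor generic at $p$. The conjecture and the theorems above therefore do not cover it. The local recipe still produces a list of candidates:
\[
\delta_{A,J}(z):=z^{-J}\prod_{v\in A}|z|_v,\qquad A\subseteq S_p,\quad J\subseteq\Sigma\setminus\Sigma_A .
\]
Put $x_{A,J}:=(\fm,\delta_{A,J})$ and $x_J:=x_{\emptyset,J}$. The constant function gives the point $x_\emptyset$, and the $x_J$ are its possible companions.

\subsection*{Main results}
The space $\cE$ is also the cuspidal Hilbert eigenvariety of tame level $\Gamma_0(\fn)$ and trivial central character. This description makes sense for odd $d$ too, and the first two statements hold for every $d\geq2$. Put
\[
\cU_{A,J}:=\big\{u\in \cO_F[1/\fn A]^\times\otimes_\Z E\ \big|\ \log_p\sigma(u)=0\text{ for all }\sigma\in J\big\},
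\]
where $\cO_F[1/\fn A]^\times$ is the group of elements which are units outside $A$ and the primes dividing $\fn$.

\begin{theorem}\label{thm:main}
Let $\delta$ be a continuous character of $F_p^\times$. Then $(\fm,\delta)\in\cE$ if and only if $\delta=\delta_{A,J}$ with $A\neq S_p$ and $\cU_{A,J}\neq0$.
\end{theorem}

The condition $\cU_{A,J}\neq0$ is automatic when $A\neq\emptyset$. For $A=\emptyset$ and level one we obtain the following.

\begin{corollary}\label{cor:leop}
Let $\fn=\cO_F$. If $|J|\leq d-2$, then $x_J\in\cE$. If $|J|\geq d-1$, then $x_J\in\cE$ if and only if Leopoldt's conjecture fails for $(F,p)$.
\end{corollary}

For abelian $F$, Leopoldt's conjecture is a theorem of Brumer \cite{Bru}. The family of sets $J$ which occur then has $\binom d2$ maximal elements. So for $d\geq3$ it is not the family of subsets of any one set, in contrast with the cuspidal case. (An approach to Leopoldt's conjecture through algebraic independence of $p$-adic logarithms is discussed in \cite{Fe}. We make no use of it.)

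Suppose now that $p$ splits completely, so that $G=\PGL_2(\Q_p)^\Sigma$. Let $\St$ be the smooth Steinberg representation of $\PGL_2(\Q_p)$, and let $I:=(\Ind_{\overline B}^{\PGL_2(\Q_p)}z^{-1}|z|^{-1})^{\an}$, where $\overline B$ is the lower triangular Borel subgroup. For $J\subseteq\Sigma$ put
\[
V_J:=\Big(\widehat\bigotimes_{\sigma\in J}I\Big)\,\widehat\otimes\,\Big(\bigotimes_{\sigma\notin J}\St\Big).
\]

\begin{theorem}\label{thm:socle}
Suppose that $d$ is even and that $p$ splits completely in $F$. Up to isomorphism, the irreducible closed subrepresentations $V\subseteq\widehat S[\fm]^{\an}$ with $J_B(V)\neq0$ are exactly:
\begin{enumerate}
\item the trivial representation;
\item the $2^d-2$ representations $V_J$ with $\emptyset\neq J\neq\Sigma$;
\item the representation $V_\Sigma$, if $\fn$ has at least two distinct prime factors or if Leopoldt's conjecture fails for $(F,p)$.
\end{enumerate}
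\end{theorem}

\begin{corollary}\label{cor:etale}
Suppose that $d$ is even and $\fn=\cO_F$. Then $\cE$ is \'etale over weight space at the trivial representation if and only if $d=2$.
\end{corollary}

We do not compute multiplicities in the socle, and we do not treat subrepresentations with zero Jacquet module. When $p$ is not totally split we determine the points, but only part of the socle (Proposition \ref{prop:inert}).

\subsection*{Strategy of the proof}
The ``only if'' part of Theorem \ref{thm:main} is proved in \S\ref{sec:galois}. It combines Ribet's lattice construction \cite{Ri} with the interpolation of periods, as in \cite{BC1}. A point above $\fm$ gives non-split extensions between $1$ and $\varepsilon$ in both directions. One of them is the Kummer class of an element of $\cU_{A,J}$. The other cannot exist if $A=S_p$.

For the converse we construct overconvergent Hilbert cusp forms in \S\ref{sec:forms}. In level one, the eigenform at $x_J$ has to be $\prod_{\sigma\notin J}\theta_\sigma$ applied to the series
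\[
\sum_{\nu\gg0}\Big(\sum_{\fd\mid\nu,\ (\fd,p)=1}N\fd^{-1}\Big)q^\nu,
\]
where $\theta_\sigma q^\nu=\sigma(\nu)q^\nu$. This is a $p$-adic counterpart of the function in Asai's limit formula \cite{As}. It would be the Eisenstein series of weight zero, but the constant term of that series falls on the pole of the $p$-adic zeta function. The relation of this pole to Eisenstein congruences is already present in Wiles's work \cite{Wi2}, and its residue was computed by Colmez \cite{Co}. For $F=\Q$, even the first derivative of the series fails to be overconvergent \cite{CGJ}.

The main observation is that for $d\geq2$ two derivatives in different directions remove the obstruction. We replace the missing Eisenstein series by $\log H$, where $H$ lifts a power of the Hasse invariant. Modulo overconvergent functions, $\log H$ is a non-zero eigenvector with the eigenvalues of the constant function. The logarithm of the automorphy factor of $H$ is a sum of functions of one variable. Hence $\theta_\sigma\theta_\tau\log H$ is an overconvergent cusp form for $\sigma\neq\tau$. This gives the $x_J$ with $|J|\leq d-2$, which is exactly the range allowed by Dirichlet's unit theorem.

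The points with $A\neq\emptyset$ come from Katz's Eisenstein measure, evaluated on a function which vanishes on both coordinate axes. Related cuspidal deformations of Eisenstein series of weight one appear in \cite{DPV,BDS}. In \S\ref{sec:socle} we pass from points to constituents by Breuil's adjunction formula and strong approximation.

\section{Hilbert eigenvarieties revisited}

\subsection{Setup and notation}
Fix embeddings of $\overline\Q$ in $\mathbb C$ and in $\overline\Q_p$, so that $\Sigma$ is also the set of real places. Write $\cO_p:=\cO_F\otimes\Z_p$, $q_v:=Nv$ and $\Sigma_v:=\Sigma_{\{v\}}$. For $w\in\Z^\Sigma$ put $z^w:=\prod_\sigma\sigma(z)^{w_\sigma}$. A subset of $\Sigma$ is identified with its indicator function.

For a fractional ideal $\fc$ prime to $p$, let $Y_\fc$ be the moduli stack over $\cO_E$ of $\fc$-polarized Hilbert--Blumenthal abelian varieties with $\Gamma_0(\fn)$-structure. One obtains isomorphisms between these stacks by scaling the polarization by a totally positive element prime to $p$, or by tensoring with an ideal prime to $p$. We call them \emph{twists}.

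The Kodaira--Spencer map decomposes the cotangent bundle as $\bigoplus_\sigma\Omega_\sigma$, where $\Omega_\sigma$ is generated over $\mathbb C$ by $dz_\sigma$. A \emph{form of type $w$} is a family of sections of $\bigotimes_\sigma\Omega_\sigma^{w_\sigma}$ on the $Y_\fc$ which is compatible with the twists. It is the same as a Hilbert modular form of weight $2w$ with trivial central character.

The \emph{standard cusps} are the Tate objects of \cite[\S1.1]{Ka}, attached to pairs $(\fa,\fb)$ of fractional ideals prime to $p$, with multiplicative level structure. Every $Y_\fc$ has one, and in level one all cusps are standard. The twists identify the standard cusps with a given product $\fr=\fa\fb$. Trivialize $\Omega_\sigma$ at such a cusp by the element $e_\sigma$ for which $dq^\nu=q^\nu\sum_\sigma\sigma(\nu)e_\sigma$. A form $f$ of type $w$ then has expansions $f_\fr=\sum_{\nu\in\fr}a_\fr(\nu)q^\nu$, where $\nu=0$ or $\nu\gg0$, and
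\begin{equation}\label{eq:scale}
a_{\xi\fr}(\xi\nu)=\xi^w a_\fr(\nu)\qquad(\xi\gg0).
\end{equation}
We use \eqref{eq:scale} to define $a_\fr$ for all fractional ideals $\fr$, and we put $a_\fr(\nu)=0$ for $\nu\notin\fr$.

Hecke operators are defined by pull-back and trace of differentials, with no normalizing factor. In every weight they act by
\begin{equation}\label{eq:hecke}
T_\fl:\ a_\fr(\nu)\mapsto N\fl\cdot a_{\fl^{-1}\fr}(\nu)+a_{\fl\fr}(\nu),
\qquad
U_v:\ a_\fr(\nu)\mapsto q_v\,a_{v^{-1}\fr}(\nu).
\end{equation}
Their degrees are $\deg T_\fl=N\fl+1$ and $\deg U_v=q_v$. Put $U_p:=\prod_{v\mid p}U_v$. For a prime $\fl$, the operator $V_\fl:a_\fr(\nu)\mapsto a_{\fl\fr}(\nu)$ multiplies the level by $\fl$.

For even $k\geq2$, the Eisenstein series $E_k$ of level one has type $\frac k2\Sigma$ and coefficients
\begin{equation}\label{eq:eis}
a_\fr(0)=2^{-d}N\fr^{k/2}\,\zeta_F(1-k),\qquad
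a_\fr(\nu)=N\fr^{k/2}\sum_{\fd\mid\nu\fr^{-1}}N\fd^{k-1}.
\end{equation}
It is holomorphic also for $k=2$, since $d\geq2$.

\subsection{$p$-adic forms}
Let $M_w$ be the Banach space of forms of type $w$ on the ordinary locus, with coefficients in $E$. Let $M_w^\dagger\subseteq M_w$ be the subspace of overconvergent forms, and $S_w^\dagger\subseteq M^\dagger_w$ the subspace of cusp forms. We use the following standard facts; see \cite[Ch.~I--II]{Ka}, \cite[\S\S4--5]{DR}, \cite{KL} and \cite[\S\S2--3]{TX}.

\begin{itemize}
\item[(P1)] On each $Y_\fc$, the sections of type $w$ on the ordinary locus are the functions on the Igusa tower of weight $t\mapsto t^{2w}$, $t\in\cO_p^\times$. On functions on the Igusa tower, the $q$-expansion at one standard cusp is an isometry. In particular a non-zero $q$-expansion determines the weight.
\item[(P2)] The space $M_w^\dagger$ is dense in $M_w$ and stable under the operators \eqref{eq:hecke}. It is an increasing union of Banach spaces on which $U_p$ is compact, and these all have the same finite slope part.
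\item[(P3)] Let $C\subseteq\Sigma$ and $\sigma\notin C$. Up to sign, the $\sigma$-component of the exterior derivative is an operator $\theta_\sigma:M_C\to M_{C\cup\{\sigma\}}$ which multiplies $a_\fr(\nu)$ by $\sigma(\nu)$. It sends $M_C^\dagger$ to $S^\dagger_{C\cup\{\sigma\}}$.
\end{itemize}
By \eqref{eq:hecke}, $\theta_\sigma$ commutes with all $T_\fl$ and $U_v$. It is injective on cusp forms.

\begin{lemma}\label{lem:ord}
Let $f\in M_C$ satisfy $a_\fr(p\nu)=a_\fr(\nu)$ for all $\fr$ and all $\nu\in\fr$. Then $f\in M_C^\dagger$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale} and \eqref{eq:hecke}, $U:=p^{|C|-d}U_p$ acts by $a_\fr(\nu)\mapsto a_\fr(p\nu)$. So $U$ has norm at most $1$ on $M_C$, and $Uf=f$. Let $W\subseteq M^\dagger_C$ be the finite-dimensional subspace on which $U$ has slope $\leq0$. Any $g\in M_C^\dagger$ can be written $g_0+g_1$, with $g_0\in W$ and $U^ng_1\to0$. Then
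\[
\|f-U^ng_0\|\leq\max\big(\|f-g\|,\|U^ng_1\|\big).
\]
By density, $f$ lies in the closure of $W$, which is $W$.
\end{proof}

\subsection{Eigenvarieties}
Let $\Gamma$ be the Galois group of the maximal extension of $F$ unramified outside $p\fn\infty$. For $v\mid p$, let $\cR(\eta)$ be the rank one $(\varphi,\Gamma_{F_v})$-module over the Robba ring attached to a character $\eta$ of $F_v^\times$, normalized as in \cite{KPX}. Thus $\varepsilon$ corresponds to $z^{\Sigma_v}|z|_v$. We give $\varepsilon$ the Sen weight $1$, and we write $\wt_\sigma(\eta)$ for the weight of $\eta$ at $\sigma$.

\begin{theorem}\label{thm:eig}
There is a reduced eigenvariety $\cE$, equidimensional of dimension $d$, with the following properties.
\begin{enumerate}
\item Let $w\in\Z^\Sigma$ and $u_v\in\overline E^\times$ for $v\mid p$, and put
\[
\delta(z)=z^{w-\Sigma}\prod_{v\mid p}(u_v/q_v)^{\val_v(z)}.
\]
A pair $(\mathfrak h,\delta)$ lies on $\cE$ if and only if $S_w^\dagger\otimes\overline E$ contains an eigenform with system of eigenvalues $\mathfrak h$ away from $p\fn$ and with $U_v=u_v$.
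\item Call a point \emph{classical} if it is a $p$-stabilization of a holomorphic cusp form of level $\fn$. Every irreducible component has a classical point at which its classical points accumulate.
\item There is a continuous two-dimensional pseudocharacter $t:\Gamma\to\cO(\cE)$, of determinant $\varepsilon$, which sends an arithmetic Frobenius at $\fl$ to $T_\fl$. At a classical point $(\mathfrak h,\delta)$ it is the trace of an absolutely irreducible representation $\rho$ such that, for all $v\mid p$ and $\sigma\in\Sigma$,
\begin{equation}\label{eq:period}
\begin{gathered}
\Hom\big(\cR(z^{\Sigma_v}\delta_v),D_\rig(\rho|_{F_v})\big)\neq0,\\
\text{the Sen weights of $\rho$ at $\sigma$ are $1+\wt_\sigma(\delta)$ and $-\wt_\sigma(\delta)$.}
\end{gathered}
\end{equation}
\item If $d$ is even, $\cE$ is the reduced eigenvariety of $\widehat S$ in the sense of \cite{Em}, and also that of Buzzard's overconvergent forms on $D$ \cite{Bu}.
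\end{enumerate}
\end{theorem}

The construction and (1) are in \cite{AIP}, and (2) follows from the classicality theorem of \cite{TX}. In (3), the condition \eqref{eq:period} expresses local-global compatibility at $p$ for a crystalline point. Part (4) is the $p$-adic Jacquet--Langlands correspondence of \cite{Bi}, together with the comparison in \cite{Lo}. These references use a neat tame level and a variable central character. We fix the central character and take invariants under a finite group.

By (1), $x_{A,J}\in\cE$ if and only if $S^\dagger_{\Sigma\setminus J}$ contains a non-zero form on which
\begin{equation}\label{eq:eigen}
T_\fl=N\fl+1\quad(\fl\nmid p\fn),\qquad U_v=1\quad(v\in A),\qquad U_v=q_v\quad(v\in S_p\setminus A).
\end{equation}
Applying the operators $\theta_\sigma$, we get the following.

\begin{lemma}\label{lem:down}
If $x_{A,J}\in\cE$ and $J'\subseteq J$, then $x_{A,J'}\in\cE$.\qed
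\end{lemma}

\section{From companion points to units}\label{sec:galois}

\subsection{Ribet's lattices}

\begin{lemma}\label{lem:ribet}
Let $x=(\fm,\delta)\in\cE$. After enlarging $E$, there are non-split extensions of $\Gamma$-modules
\[
0\to E(1)\to V\to E\to0,\qquad 0\to E\to V'\to E(1)\to0
\]
which both satisfy \eqref{eq:period}.
\end{lemma}

\begin{proof}
We use Wiles's formulas \cite[\S2.2]{Wi1}. Let $c\in\Gamma$ be a complex conjugation, and put
\[
a(g):=\tfrac12\big(t(g)-t(gc)\big),\quad a'(g):=\tfrac12\big(t(g)+t(gc)\big),\quad \beta(g,h):=a(gh)-a(g)a(h).
\]
At $x$ we have $a=\varepsilon$, $a'=1$ and $\beta=0$. Consider a reduced irreducible space over $\cE$ on which some $\beta(g_0,h_0)$ is non-zero and divides all the $\beta(g,h)$. On such a space,
\begin{equation}\label{eq:wiles}
g\longmapsto\begin{pmatrix}a(g)&\beta(g,h_0)/\beta(g_0,h_0)\\ \beta(g_0,g)&a'(g)\end{pmatrix}
\end{equation}
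is a continuous representation of trace $t$ which sends $c$ to $\mathrm{diag}(-1,1)$. It is absolutely irreducible wherever $\beta(g_0,h_0)\neq0$.

In a family of representations, \eqref{eq:period} is a Zariski closed condition. For the Sen weights this is \cite{Se}. For the first line it holds because the cohomology of a family of $(\varphi,\Gamma_{F_v})$-modules is computed by a perfect complex in degrees $[0,2]$, compatibly with base change \cite[\S4.4]{KPX}.

Let $Z$ be an irreducible component of $\cE$ through $x$, and let $y\in Z$ be a classical point as in Theorem \ref{thm:eig}(2). Choose $g_0,h_0$ with $\beta(g_0,h_0)(y)\neq0$, and let $Z^\circ\subseteq Z$ be the locus where this function does not vanish. The space $Z^\circ$ is irreducible and carries the representation \eqref{eq:wiles}. The condition \eqref{eq:period} holds at the classical points, which accumulate at $y$. Hence it holds on all of $Z^\circ$.

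Choose a smooth connected affinoid curve $X$ with a map to $Z$, and a point $x'\in X$ above $x$, such that $X\setminus\{x'\}$ maps to $Z^\circ$. Now choose a new pair $(g_0,h_0)$, for which $\beta(g_0,h_0)$ has the least order of vanishing at $x'$. After shrinking $X$, this function divides all the others, and \eqref{eq:wiles} is a representation over $X$. It satisfies \eqref{eq:period} away from $x'$, since an absolutely irreducible representation is determined by its trace. So its fibre $V$ at $x'$ satisfies \eqref{eq:period} as well.

The representation $V$ is upper triangular with diagonal $(\varepsilon,1)$. A stable complement to the first line would be the $+1$-eigenline of $c$. That line is not stable, because the upper right entry of $g_0$ is $1$. Thus $V$ is non-split. Exchanging the roles of $a$ and $a'$ gives $V'$.
\end{proof}

\subsection{The necessary conditions}

\begin{proposition}\label{prop:nec}
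If $(\fm,\delta)\in\cE$, then $\delta=\delta_{A,J}$ with $A\neq S_p$ and $\cU_{A,J}\neq0$.
\end{proposition}

\begin{proof}
Let $V$ and $V'$ be as in Lemma \ref{lem:ribet}. Enlarging $E$ does not affect the statement.

For each $v\mid p$, the module $\cR(z^{\Sigma_v}\delta_v)$ has a non-zero map to $\cR(\varepsilon)$ or to $\cR$. By Lemma \ref{lem:local}(1), $z^{\Sigma_v}\delta_v$ equals $\varepsilon z^n$ or $z^n$, with all $n_\sigma\geq0$. Its weights lie in $\{0,1\}$ by \eqref{eq:period}. So it is either $\varepsilon$, or $z^{\Sigma_v\setminus J_v}$ for some $J_v\subseteq\Sigma_v$. Let $A$ be the set of places of the first kind, and $J$ the union of the $J_v$. Then $\delta=\delta_{A,J}$.

By Kummer theory, the class of $V$ is a non-zero element
\[
u\in H^1(\Gamma,E(1))=\cO_F[1/p\fn]^\times\otimes E .
\]
By Lemma \ref{lem:local}(2), $\val_v(u)=0$ for $v\in S_p\setminus A$, and $\log_p\sigma(u)=0$ for $\sigma\in J$. Hence $u\in\cU_{A,J}$.

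Suppose that $A=S_p$. A non-zero map $\cR(\varepsilon)\to D_\rig(V'|_{F_v})$ does not land in the submodule $\cR$, by Lemma \ref{lem:local}(1). It therefore splits $V'|_{F_v}$. At a prime $\fl\nmid p$ we have $H^1(F_\fl,E(-1))=0$. So the class of $V'$ in $H^1(\Gamma,E(-1))$ is everywhere locally trivial. By Poitou--Tate duality, the space of such classes is dual to a subspace of $H^2(\Gamma,E(2))$. This group is zero \cite{Ta,So}. Then $V'$ splits, which is a contradiction.
\end{proof}

\section{Construction of companion forms}\label{sec:forms}

A form of level dividing $\fn$ is also a form of level $\fn$. We work in level one in \S\ref{sec:log} and \S\ref{sec:mixed}.

\subsection{The logarithm of the Hasse invariant}\label{sec:log}
There are an integer $m\geq1$ divisible by $p-1$, and a holomorphic form $H$ of type $m\Sigma$ over $\cO_E$, such that
\[
H_\fr\equiv1\pmod p\qquad\text{for all $\fr$ prime to $p$.}
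\]
Indeed, a power of the Hasse invariant lifts to characteristic zero on each $Y_\fc$, because the Hodge bundle is ample on the minimal compactification. Take the product of the finitely many twists of these lifts, and raise it to a suitable power. The form $H$ is invertible on a strict neighbourhood of the ordinary locus.

Let $\mathcal Q$ be the space of all families $(a_\fr(\nu))_{0\ll\nu\in\fr}$ in $E$ which satisfy \eqref{eq:scale} with $w=0$. The operators \eqref{eq:hecke} act on it. Let $\overline M\subseteq\mathcal Q$ be the image of $M_0^\dagger$ under the map which forgets constant terms. The kernel of this map is the finite-dimensional space of locally constant functions.

For any fractional ideal $\fr$, the series $H_\fr$ is a non-zero constant times a series congruent to $1$ modulo $p$. The non-constant coefficients of $\log H_\fr$ are therefore well defined. They form an element $\Lambda\in\mathcal Q$.

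\begin{lemma}\label{lem:log}
\begin{enumerate}
\item $\Lambda\notin\overline M$.
\item If $T$ is one of the operators $T_\fl$ or $U_v$, then $(T-\deg T)\Lambda\in\overline M$.
\item If $\sigma\neq\tau$, then $\theta_\sigma\theta_\tau\Lambda$ is the expansion of an element of $S^\dagger_{\{\sigma,\tau\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\Lambda$ is the image of $g\in M_0^\dagger$. Restrict to one $Y_\fc$ and choose a standard cusp on it, with ideal $\fr$. After adding a constant to $g$, we have $g_\fr=\log H_\fr$. This series is divisible by $p$, so $\|g\|\leq|p|$ by (P1). Since $p$ is odd, $\exp g$ is a function on the ordinary locus. It has weight $0$ and the same expansion as $H$, which has weight $2m$. This contradicts (P1).

(2) Write $T=\pi_{1*}\pi_2^*$. On the generic fibre and away from the boundary, both maps are \'etale, and $\pi_1$ is finite of degree $\deg T$ over a strict neighbourhood of the ordinary locus. (For $U_v$, the map $\pi_1$ is the partial Frobenius at $v$ and $\pi_2$ is the inclusion.) By the Koecher principle,
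\[
h:=\mathrm{Norm}_{\pi_1}(\pi_2^*H)\big/H^{\deg T}
\]
is an overconvergent function.

Let $\fr$ be prime to $p$. For $T=U_v$, the expansion of the norm at $\fr$ is the product of the $q_v$ series obtained from $H_{v^{-1}\fr}$ by the substitutions $q^\nu\mapsto\chi(\nu)q^\nu$, where $\chi$ runs over the characters of $v^{-1}\fr/\fr$. For $T=T_\fl$ it is the analogous product formed with $H_{\fl^{-1}\fr}$, multiplied by $H_{\fl\fr}$.

By \eqref{eq:scale}, and because $p-1$ divides $m$, we have $q_v^mH_{v^{-1}\fr}\equiv1\pmod p$. Put $c:=q_v^{mq_v}$ if $T=U_v$, and $c:=1$ if $T=T_\fl$. Then $c\,h_\fr\equiv1\pmod p$. By (P1), $|ch-1|\leq|p|$ on the ordinary locus, so $|ch-1|\leq|p|^{1/2}$ on some strict neighbourhood. Hence $\log(ch)\in M^\dagger_0$. Taking logarithms of the products above and comparing with \eqref{eq:hecke}, we see that the image of $\log(ch)$ in $\mathcal Q$ is $(T-\deg T)\Lambda$.

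(3) Let $f$ be a complex Hilbert modular form of parallel weight. Under an element of $\GL_2^+(F)$, the function $\log f$ changes locally by a sum of terms, each depending on only one of the variables $z_\sigma$. As $\sigma\neq\tau$, these terms are killed by $\partial_\sigma\partial_\tau$. So $\partial_\sigma\partial_\tau\log f\cdot dz_\sigma\,dz_\tau$ is a meromorphic form of type $\{\sigma,\tau\}$, and
\[
[f]:=f\cdot\theta_\sigma\theta_\tau f-\theta_\sigma f\cdot\theta_\tau f
\]
is a holomorphic modular form. It has no constant terms. By the $q$-expansion principle the quadratic map $f\mapsto[f]$ is defined over the Galois closure of $F$, so it can be applied to $H$. Then $[H]/H^2\in S^\dagger_{\{\sigma,\tau\}}$, and its expansion is $\theta_\sigma\theta_\tau\Lambda$.
\end{proof}

\begin{proposition}\label{prop:log}
If $|J|\leq d-2$, then $x_J\in\cE$.
\end{proposition}

\begin{proof}
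By Lemma \ref{lem:down}, we may assume that $\Sigma\setminus J=\{\sigma,\tau\}$ with $\sigma\neq\tau$. By Lemma \ref{lem:log}(1) and (2), we have an exact sequence of Hecke modules
\[
0\longrightarrow\overline M\longrightarrow\widetilde M:=\overline M+E\Lambda\longrightarrow E\longrightarrow0,
\]
where each $T$ acts on the quotient by $\deg T$.

By (P2), $M_0^\dagger$ is the direct sum of a finite-dimensional space on which $U_p-p^d$ is nilpotent and a space on which it is bijective. The same then holds for $\overline M$. So the generalized kernel of $U_p-p^d$ on $\widetilde M$ is finite-dimensional and maps onto the quotient $E$. The Hecke operators commute and preserve this kernel. Hence it contains an element $\phi\neq0$ with $T\phi=(\deg T)\phi$ for all $T$.

By Lemma \ref{lem:log}(3) and (P3), $\theta_\sigma\theta_\tau$ maps $\widetilde M$ to $S^\dagger_{\{\sigma,\tau\}}$. This map is injective and Hecke equivariant. So $\theta_\sigma\theta_\tau\phi$ is a non-zero cusp form satisfying \eqref{eq:eigen} with $A=\emptyset$.
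\end{proof}

\subsection{Limits of Eisenstein series}
Let $\zeta_{F,p}$ be the $p$-adic zeta function of $F$ \cite{DR}. For positive $k$ divisible by $p-1$, we have $\zeta_{F,p}(1-k)=\zeta_F(1-k)\prod_{v\mid p}(1-q_v^{k-1})$. At $1$ it has at most a simple pole, and its residue is a non-zero multiple of the $p$-adic regulator \cite{Co}. In particular it has no pole if Leopoldt's conjecture fails.

\begin{proposition}\label{prop:limit}
\begin{enumerate}
\item If Leopoldt's conjecture fails for $(F,p)$, then $x_\Sigma\in\cE$.
\item If $\fn\neq\cO_F$, then $x_J\in\cE$ for every $J$ with $|J|=d-1$.
\item If $\fn$ has two distinct prime factors, then $x_\Sigma\in\cE$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the three cases, let $S$ be a set of $0$, $1$ or $2$ primes dividing $\fn$, respectively. For $k=2(p-1)p^r$, consider the form
\[
\Phi_k:=\prod_{\fl\in S}(1-V_\fl)\,E_k
\]
of level $\prod_{\fl\in S}\fl$. At any cusp of this level, the operator $V_\fl$ replaces the ideal $\fr$ in \eqref{eq:eis} by $\fl^{\pm1}\fr$, with a sign depending on $\fl$ and on the cusp. The constant terms of $\Phi_k$ are therefore
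\[
2^{-d}N\fr^{k/2}\,\zeta_F(1-k)\prod_{\fl\in S}\big(1-N\fl^{\pm k/2}\big),
\]
with $\fr$ prime to $p$.

Let $r\to\infty$. Then $N\fr^{k/2}\to1$, and both $k\,\zeta_F(1-k)$ and $(1-N\fl^{\pm k/2})/k$ converge. So the constant terms converge in case (2), and tend to $0$ in case (3). In case (1) they all tend to the same number $c=2^{-d}\zeta_{F,p}(1)$. The other coefficients of $E_k$ converge uniformly to
\[
b_\fr(\nu):=\sum_{\fd\mid\nu\fr^{-1},\ (\fd,p)=1}N\fd^{-1}.
\]
By (P1), the $\Phi_k$ converge to a form $\Phi\in M_0$. It is overconvergent by Lemma \ref{lem:ord}.

By \eqref{eq:hecke}, the family $b$ is an eigenvector with $T=\deg T$ for all $T$. Hence so is the non-constant part of $\Phi$, for the operators away from $S$. This part is non-zero, since its coefficient at $(\fr,\nu)=(\cO_F,1)$ is $1$. The required cusp forms are $\Phi-c$ in case (1), $\theta_\sigma\Phi$ with $\{\sigma\}=\Sigma\setminus J$ in case (2), and $\Phi$ in case (3).
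\end{proof}

\subsection{Mixed refinements}\label{sec:mixed}
We recall Katz's Eisenstein series of weight one; see \cite[\S\S3.2--3.4]{Ka}, and \cite[\S2]{HT} for functions not supported on units. Let $\psi:\cO_p\times\cO_p\to\overline\Q$ be locally constant, with
\begin{equation}\label{eq:psi}
\psi(e^{-1}x,ey)=N(e)\psi(x,y)\quad(e\in\cO_F^\times),\qquad\psi(x,0)=\psi(0,y)=0 .
\end{equation}
Then there is a function $G_\psi$ on the Igusa tower over each $Y_\fc$ whose expansion at the cusp $(\fa,\fb)$ is
\begin{equation}\label{eq:katz}
N\fa\sum_{\nu\gg0}\ \sum_{\substack{(a,b)\in(\fa\times\fb)/\cO_F^\times\\ ab=\nu}}\sgn(Na)\,\psi(a,b)\,q^\nu .
\end{equation}
There is no constant term, because that term depends only on the restrictions of $\psi$ to the two axes. An element $t\in\cO_p^\times$ sends $G_\psi$ to $N(t)\,G_{\psi(t\,\cdot,\,t\,\cdot)}$.

By (P1) and passage to the limit, the same statements hold for continuous $\psi:\cO_p\times\cO_p\to\cO_E$ satisfying \eqref{eq:psi}. To approximate such a $\psi$, reduce it modulo $p^n$ and compose with an odd set-theoretic section $\cO_E/p^n\to\cO_E\cap\overline\Q$.

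\begin{proposition}\label{prop:mixed}
If $\emptyset\neq A\neq S_p$, then $x_{A,J}\in\cE$ for every $J\subseteq\Sigma\setminus\Sigma_A$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:down}, we may assume that $J=\Sigma\setminus\Sigma_A$. Consider the $p$-stabilization
\[
E_A:=\prod_{v\in A}(1-V_v)\prod_{v\in S_p\setminus A}(1-q_v^{-1}V_v)\,E_2\ \in M_\Sigma^\dagger .
\]
It has the eigenvalues \eqref{eq:eigen}. Its constant terms vanish, since $A\neq S_p$. Its other coefficients are $N\fr\sum N\fd$. Here $\fd$ runs over the divisors of $\nu\fr^{-1}$ such that $\fd$ is prime to $A$ and $\nu\fr^{-1}\fd^{-1}$ is prime to $S_p\setminus A$.

Let $X\subseteq\cO_p\times\cO_p$ be the set of pairs $(x,y)$ such that $x$ is a unit at the places of $A$ and $y$ is a unit at the other places above $p$. Put
\[
\psi(x,y):=x^{\Sigma_A}\,y^{-J}\ \text{ on }X,\qquad\psi:=0\ \text{ elsewhere.}
\]
This function is continuous. It satisfies \eqref{eq:psi}, because neither $A$ nor its complement is empty. The weight of $G_\psi$ is $N(t)\,t^{\Sigma_A}t^{-J}=t^{2\Sigma_A}$, so $G_\psi$ is a section of type $\Sigma_A$. For $(a,b)\in X$ with $ab=\nu$, we have
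\begin{equation}\label{eq:key}
\nu^J\cdot\sgn(Na)\,\psi(a,b)=|Na| .
\end{equation}

Fix $\fr$ prime to $p$, and let $\fa$ run over representatives, prime to $p$, of the ideal classes of $F$. The divisors $\fd$ of $\nu\fr^{-1}$ in the class of $\fa^{-1}$ are the ideals $a\fa^{-1}$, where $(a,b)\in(\fa\times\fr\fa^{-1})/\cO_F^\times$ and $ab=\nu$. Put $\theta_J:=\prod_{\sigma\in J}\theta_\sigma$. By \eqref{eq:katz} and \eqref{eq:key}, the expansion of $E_A$ at $\fr$ is a linear combination of the expansions of $\theta_JG_\psi$ at the cusps $(\fa,\fr\fa^{-1})$. These cusps correspond to one another under twists. By (P1), it follows that on each $Y_\fc$ there is a section $g$ of type $\Sigma_A$ on the ordinary locus with
\[
\theta_Jg=E_A .
\]

Since $\emptyset\neq\Sigma_A\neq\Sigma$, there is a square $\xi$ of a unit with $\xi^{\Sigma_A}\neq1$. Hence every section of type $\Sigma_A$ is cuspidal, and $\theta_J$ is injective on such sections. So the sections $g$ are unique. They are therefore compatible with the twists, and define a form $g\in M_{\Sigma_A}$ with the eigenvalues \eqref{eq:eigen}. In particular $U_pg=p^{|J|}g$, which is the hypothesis of Lemma \ref{lem:ord}. Thus $g\in S^\dagger_{\Sigma_A}$.
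\end{proof}

\subsection{The list of companion points}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:leop}]
The ``only if'' part of the theorem is Proposition \ref{prop:nec}. For $A\neq\emptyset$, the ``if'' part is Proposition \ref{prop:mixed}.

Let $A=\emptyset$, and let $s$ be the number of primes dividing $\fn$. If $|J|\leq d-2+s$, then $x_J\in\cE$ by Proposition \ref{prop:log} and Proposition \ref{prop:limit}(2), (3). Two cases remain: $s=0$ with $|J|\geq d-1$, and $s=1$ with $J=\Sigma$.

For $u\in\cO_F[1/\fn]^\times\otimes E$ we have
\[
\sum_{\sigma\in\Sigma}\log_p\sigma(u)=\sum_{\fl\mid\fn}\val_\fl(u)\log_pN\fl ,
\]
and $\log_pN\fl\neq0$. So in both remaining cases, $\cU_{\emptyset,J}$ is the kernel of $(\log_p\sigma)_\sigma:\cO_F^\times\otimes E\to E^\Sigma$. This kernel is non-zero exactly when Leopoldt's conjecture fails. In that event $x_J\in\cE$, by Proposition \ref{prop:limit}(1) and Lemma \ref{lem:down}. This proves both statements.
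\end{proof}

\section{Locally analytic socle}\label{sec:socle}

In this section $d$ is even. The modulus character of $B$ is $|z|=\prod_{v\mid p}|z|_v$. We use Breuil's adjunction formula \cite[Thm.~4.3]{Br2} in the following form (see also \cite[App.~B]{Di}).

\begin{itemize}
\item[(Adj)] Let $V\subseteq\widehat S^{\an}$ be a closed subrepresentation, and $\delta$ a locally algebraic character occurring in $J_B(V)$. Then $V$ receives a non-zero map from an admissible representation of finite length which has the same irreducible constituents as $(\Ind_{\overline B}^G\delta\,|z|^{-1})^{\an}$.
\end{itemize}
In particular, one of these constituents embeds in $V$.

\subsection{Totally split primes}
Suppose that $p$ splits completely, and identify $S_p$ with $\Sigma$. Each component of $\delta_{A,J}$ is one of $|z|$, $1$ and $z^{-1}$. Put $I':=(\Ind_{\overline B}^{\PGL_2(\Q_p)}z^{-1})^{\an}$. The corresponding principal series of $\PGL_2(\Q_p)$ have the following constituents:
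\[
\begin{array}{c|ccc}
\delta_\sigma&|z|&1&z^{-1}\\ \hline
(\Ind\delta_\sigma|z|^{-1})^{\an}&\ \mathbf 1,\ \St,\ I'\ &\ \mathbf 1,\ \St,\ I\ &\ I\
\end{array}
\]
The constituents of the principal series of $G$ are their completed tensor products \cite{OS}. The Jacquet modules of $\mathbf 1$, $\St$, $I$ and $I'$ contain $1$, $|z|$, $z^{-1}$ and $z^{-1}|z|$, respectively.

\begin{lemma}\label{lem:factors}
Let $W=\widehat\bigotimes_\sigma W_\sigma$ with $W_\sigma\in\{\mathbf 1,\St,I,I'\}$. If $W$ embeds in $\widehat S[\fm]^{\an}$, then either $W$ is trivial, or $W=V_J$ and $x_{\Sigma\setminus J,J}\in\cE$.
\end{lemma}

\begin{proof}
Applying $J_B$ to the embedding gives a point of $\cE$ above $\fm$. By Theorem \ref{thm:main}, no component of its character is $z^{-1}|z|$. So no factor is $I'$.

Suppose that $W_\tau=\mathbf 1$ for some $\tau$. The functions in the image of $W$ are then continuous and right invariant under $\SL_2(F_\tau)$. Let $D^1$ be the group of elements of reduced norm one. By strong approximation, $D^1(F)\SL_2(F_\tau)$ is dense in $D^1(\mathbb A_F^\infty)$. So these functions are invariant under $D^1(\mathbb A_F^\infty)$, and all the $W_\sigma$ are trivial.

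Otherwise $W=V_J$ for some $J$, and $J_B(V_J)$ contains $\delta_{\Sigma\setminus J,J}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:socle}]
By Theorem \ref{thm:main} and its proof, $x_{\Sigma\setminus J,J}\in\cE$ exactly for the sets $J$ listed in (2) and (3).

Let $V\subseteq\widehat S[\fm]^{\an}$ be closed and irreducible, with $J_B(V)\neq0$. Since $J_B(V)$ is essentially admissible, it contains an eigenvector for the torus over a finite extension of $E$. Its character is some $\delta_{A,J}$, so it is locally algebraic and defined over $E$. By (Adj), $V$ is one of the representations $W$ of Lemma \ref{lem:factors}. Hence $V$ is on the list.

Conversely, the constants give the trivial representation. Suppose that $x_{\Sigma\setminus J,J}\in\cE$, so that $J\neq\emptyset$. By (Adj), some $W$ embeds in $\widehat S[\fm]^{\an}$, with $W_\sigma=I$ for $\sigma\in J$ and $W_\sigma\in\{\mathbf 1,\St,I'\}$ for $\sigma\notin J$. By Lemma \ref{lem:factors}, $W=V_J$.
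\end{proof}

\subsection{Inert primes}
Suppose that $p$ is inert. For $J\neq\emptyset$, let $I_J$ be the locally $J$-analytic induction of $z^{-J}|z|^{-1}$ from $\overline B$ to $G$. It is irreducible, and its Jacquet module contains $z^{-J}$. The constituents of the locally $\Q_p$-analytic induction of the same character are the $I_{J'}$ with $J'\supseteq J$ \cite[Thm.~4.1]{Br1}.

\begin{proposition}\label{prop:inert}
Suppose that $p$ is inert, $d\geq4$, $\fn=\cO_F$, and that Leopoldt's conjecture holds for $(F,p)$. Then $I_J$ embeds in $\widehat S[\fm]^{\an}$ for every $J$ with $|J|=d-2$, and for no $J$ with $|J|>d-2$.
\end{proposition}

\begin{proof}
An embedding of $I_J$ gives $x_J\in\cE$, so the second assertion follows from Corollary \ref{cor:leop}. Let $|J|=d-2$. Then $x_J\in\cE$, so by (Adj) some $I_{J'}$ with $J'\supseteq J$ embeds. By the second assertion, $J'=J$.
\end{proof}

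\subsection{The weight map}

\begin{proof}[Proof of Corollary \ref{cor:etale}]
We use Buzzard's forms \cite[Part III]{Bu}, which take values in locally $\Q_p$-analytic functions on $\cO_p$. Let $N_J$ be the generalized eigenspace at $x_J$ in the space of forms of weight $z^{-J}$.

The derivative $\partial_\sigma$ is surjective on locally analytic functions. It intertwines the actions of the Iwahori monoid in the weights $1$ and $z^{-\{\sigma\}}$. The common kernel of the $\partial_\sigma$ consists of the locally constant functions. A space of forms is a finite sum of spaces of invariants under finite groups, so these exactness properties pass to forms. They then pass to generalized eigenspaces of finite slope.

We obtain surjections $N_\emptyset\to N_{\{\sigma\}}$ whose common kernel consists of smooth vectors of $\widehat S$. The $T_\fl$ act semisimply on smooth vectors, and the only automorphic representation with eigenvalues $\fm$ is the trivial one. So this kernel is the line of constants. Thus $n:=\dim N_\emptyset$ equals $1$ if and only if no $x_{\{\sigma\}}$ lies on $\cE$. Leopoldt's conjecture holds for real quadratic fields, so by Corollary \ref{cor:leop} this happens if and only if $d=2$.

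Near $x_\emptyset$, the structure sheaf of $\cE$ acts faithfully on a locally free module of rank $n$ over weight space. If $n=1$, the weight map is therefore a local isomorphism. Conversely, if it is \'etale, the module has rank $n$ over $\cE$. Nearby classical points of small slope with distinct Hecke roots at $p$ then have multiplicity $n$. In tame level one, multiplicity one gives $n=1$.
\end{proof}

\appendix
\section{Kummer classes and $B$-pairs}

Let $L=F_v$ with $v\mid p$. Kummer theory identifies $H^1(L,E(1))$ with $\widehat{L^\times}\otimes_{\Z_p}E$, where $\widehat{L^\times}$ is the $p$-adic completion. The change of lattice in the proof below is the one used for partially de Rham cohomology in \cite[\S2.2 and App.~A]{Di}.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item The space $\Hom(\cR(\eta),\cR(\chi))$ is non-zero if and only if $\eta=\chi z^n$ with all $n_\sigma\geq0$. It then has dimension one.
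\item Let $0\to E(1)\to V\to E\to0$ have class $u$, and let $C\subseteq\Sigma_v$. Suppose that there is a non-zero map $\cR(z^C)\to D_\rig(V)$. Then $\val_v(u)=0$, and $\log_p\sigma(u)=0$ for all $\sigma\in\Sigma_v\setminus C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Prop.~6.2.8]{KPX}.

For (2), note that by (1) the given map does not land in $\cR(\varepsilon)$. So it lifts a non-zero multiple of the inclusion $\cR(z^C)\hookrightarrow\cR$. This means that $u$ maps to zero in $H^1(\cR(\varepsilon z^{-C}))$.

We pass to $B$-pairs \cite{Ber,Na}. The cohomology of a $B$-pair $(W_e,W_\dR^+)$ is the Galois cohomology of the complex $W_e\to W_\dR/W_\dR^+$. Let $W$ be the $B$-pair of $E(1)$. The $B$-pair of $\cR(\varepsilon z^{-C})$ is obtained from $W$ by replacing $W^+_{\dR,\sigma}$ with $t^{-1}W^+_{\dR,\sigma}$ for $\sigma\in C$, where $t$ is Fontaine's element. We get an exact sequence
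\[
\bigoplus_{\sigma\in C}H^0\big(L,\,t^{-1}W^+_{\dR,\sigma}/W^+_{\dR,\sigma}\big)\longrightarrow H^1(L,E(1))\longrightarrow H^1\big(\cR(\varepsilon z^{-C})\big).
\]
The first term is the summand $E^C$ of $D_\dR(E(1))=L\otimes_{\Q_p}E=E^{\Sigma_v}$. By construction, the first map is the restriction of the Bloch--Kato exponential. For $E(1)$, this exponential is the inverse of
\[
\log:\widehat{\cO_L^\times}\otimes_{\Z_p}E\xrightarrow{\ \sim\ }L\otimes_{\Q_p}E
\]
by \cite[Ex.~3.10.1]{BK}. Hence $u$ has valuation zero and $\log u\in E^C$.
\end{proof}

\end{document}
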